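# Distributivity characterizes the spectral Lie operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Heuts characterize the spectral Lie operad $\mathbb L$ by the existence of a coherent symmetric monoidal structure on its free algebra functor. We show that coherence, symmetry and even naturality can be dropped. We also prove an intrinsic classification: if $\mathcal O$ is a reduced operad with $\mathcal O(2)$ a finite spectrum, then the smash product of $\mathcal O$-algebras is associative if and only if $\mathcal O$ is trivial or an operadic suspension of $\mathbb L$. For arbitrary reduced operads over any stable base, we show that this associativity is equivalent to Mather's cube lemma and to descent for weakly contractible colimits.

## 1. Introduction

All operads and cooperads are *reduced*: zero in arity $0$ and the unit in arity $1$. We write $F$ for the free $\mathcal O$-algebra functor and $\cot$ for the left adjoint of the trivial algebra functor $\mathrm{triv}$. We write $U$ for the forgetful functor on conilpotent divided power coalgebras over the bar construction $B\mathcal O$. The smash product is $X\wedge Y=\mathrm{cof}(X\sqcup Y\to X\times Y)$.

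### Previously known results

The best characterization of $\mathbb L$ that I know is the main theorem of [BH].

**Theorem (Blans–Heuts).** *An operad $\mathcal O$ in spectra is equivalent to $\mathbb L$ if and only if one, equivalently each, of $F$, $\cot$, $U$ admits a nonunital symmetric monoidal structure with respect to $\wedge$ and the tensor product of spectra.*

They also prove that the smash product of spectral Lie algebras is associative and that weakly contractible colimits of spectral Lie algebras are universal. They do not prove converses of these two statements.

There is a related result in ordinary algebra, due to García-Martínez and Van der Linden [GV]. Over an infinite field of characteristic $\ne2$, Lie algebras form the only nonabelian locally algebraically cartesian closed variety of algebras with one bilinear operation.

I know of no later strengthening of [BH], although I could not search the literature.

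### New results

Consider the following properties of a pointed presentable $\infty$-category.

* **(D1)** The smash product is associative. That is, the canonical map from the threefold smash product,
$$\alpha\colon \mathrm{cof}\big((X\wedge Z)\sqcup(Y\wedge Z)\to (X\times Y)\wedge Z\big)\longrightarrow (X\wedge Y)\wedge Z,$$
is always an equivalence.
* **(D2)** Each functor $-\wedge Z$ preserves binary coproducts.
* **(D3)** Each functor $-\times Z$ preserves pushouts.
* **(D4)** Pushouts are stable under base change (Mather's second cube lemma).
* **(D5)** Weakly contractible colimits are van Kampen: passing to slice categories turns them into limits.

For an invertible object $E$, the *twist* $\mathcal O^E$ is the operad with $\mathcal O^E(n)=E^{-1}\otimes\mathcal O(n)\otimes E^{\otimes n}$. Twists by the spheres $\mathbb S^k$, $k\in\mathbb Z$, are the *operadic suspensions*.

**Theorem A.** *Let $\mathcal O$ be an operad in spectra such that the underlying spectrum of $\mathcal O(2)$ is finite. Then $\mathrm{Alg}_{\mathcal O}(\mathrm{Sp})$ satisfies any one of (D1)–(D5) if and only if $\mathcal O$ is trivial or an operadic suspension of $\mathbb L$.*

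Nothing is assumed about higher arities. Twisting does not change the $\infty$-category of algebras, so the suspensions cannot be excluded.

The next theorem weakens each of the three conditions of Blans and Heuts. It needs no finiteness hypothesis.

**Theorem B.** *Let $\mathcal O$ be an operad in spectra, and put $F_r=F(\mathbb S^{\oplus r})$. The following are equivalent.*

1. *$\mathcal O\simeq\mathbb L$.*
2. *For infinitely many $r$, there is some equivalence of algebras $F_r\wedge F_r\simeq F_{r^2}$.*
3. *For infinitely many $r$, there is some equivalence of spectra $\cot(F_r\wedge F_r)\simeq\mathbb S^{\oplus r^2}$.*
4. *$U(X\wedge Y)$ and $UX\otimes UY$ are equivalent as functors of two variables.*
5. *$\mathrm{Alg}_{\mathcal O}(\mathrm{Sp})$ satisfies one of (D1)–(D5), and $\mathcal O(2)\simeq\mathbb S^{-1}$ nonequivariantly.*

*Moreover, if $\mathcal O$ is neither trivial nor a suspension of $\mathbb L$, then there is $c>0$ such that $\cot(F_r\wedge F_r)$ requires at least $cr^3$ cells for all large $r$.*

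Both theorems rest on a result over a general base.

**Theorem C.** *Let $\mathcal O$ be an operad in a stable presentably symmetric monoidal $\infty$-category $\mathcal C$, and let $Q=B\mathcal O$.*

1. *For $\mathrm{Alg}_{\mathcal O}(\mathcal C)$, conditions (D1)–(D5) are equivalent. They hold if and only if the decomposition maps*
$$\delta_{m,n}\colon Q(m+n)\to Q(2)\otimes Q(m)\otimes Q(n)\qquad(m,n\geq1)$$
*are all equivalences. In this case we call $\mathcal O$* **distributive** *and $Q$* **factorizing**.
2. *The distributive operads with $\mathcal O(2)$ invertible are exactly the twists $\mathbb L_{\mathcal C}^E$ of the Lie operad of $\mathcal C$. Here $E\simeq\Sigma\mathcal O(2)$.*
3. *Let $\mathcal C=\mathrm{Mod}_R$, where $R$ is a connective $\mathbb E_\infty$-ring with $\operatorname{Spec}\pi_0R$ connected. If $\mathcal O$ is distributive and $\mathcal O(2)$ is perfect, then $\mathcal O$ is trivial or a twist of $\mathbb L_{\mathcal C}$.*

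In particular, spectral Lie algebras satisfy (D5). This strengthens the universality theorem of [BH] to full descent. Hoyois [Ho] proves that space-indexed families of objects of a presentable $\infty$-category satisfying (D5) form an $\infty$-topos. Hence **parametrized spectral Lie algebras form an $\infty$-topos**.

Section 8 shows that the finiteness hypothesis in Theorem A and the words "infinitely many" in Theorem B cannot be removed. The proofs of Theorems A–C use neither the Blans–Heuts theorem nor the chain rule in Goodwillie calculus.

## 2. Background

We use the framework of [BH, §2]; see [BCN, §3] and [He] for a general base $\mathcal C$. A *$\mathcal C$-algebra* is a commutative algebra under $\mathcal C$ in $\mathrm{Pr}^L$.

**Symmetric sequences.** With Day convolution, $\mathcal S_k=\mathrm{Fun}((\mathrm{Fin}^{\cong})^k,\mathcal C)$ is the free $\mathcal C$-algebra on $k$ objects, which we call $x,y,z,\dots$. The morphism classified by objects $A_1,\dots,A_k$ of a $\mathcal C$-algebra $\mathcal D$ is *evaluation*:
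$$N\longmapsto N[A_1,\dots,A_k]=\bigoplus_{m_1,\dots,m_k}\Big(N_{m_1,\dots,m_k}\otimes\bigotimes_iA_i^{\otimes m_i}\Big)_{h\prod\Sigma_{m_i}}.$$
The *weight* of a multidegree is $\sum m_i$. An object is *positive* if it vanishes in weight $0$.

Evaluation defines the composition product $N\circ A=N[A]$ on $\mathcal S=\mathcal S_1$, with unit $I$. It also defines a left action of $\mathcal S$ on every $\mathcal D$. The right action of $\mathcal S$ on itself is by symmetric monoidal functors. Let $\mathcal N\subset\mathcal S$ consist of the positive sequences. Operads and cooperads are reduced algebras and coalgebras in $(\mathcal N,\circ)$.

For each surjection $p\colon T\to S$ of nonempty finite sets, a cooperad has a decomposition map
$$\delta_p\colon Q(T)\to Q(S)\otimes\bigotimes_{s\in S}Q(p^{-1}s).$$
These satisfy the classical cooperad identities in the homotopy category.

The twist $\mathcal O^E$ is the conjugate of $\mathcal O$ by the $\circ$-invertible sequence $E\otimes I$. Tensoring with $E$ gives $\mathrm{Alg}_{\mathcal O^E}(\mathcal C)\simeq\mathrm{Alg}_{\mathcal O}(\mathcal C)$.

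**Algebras.** The forgetful functor $\mathrm{Alg}_{\mathcal O}(\mathcal D)\to\mathcal D$ is conservative and preserves limits and sifted colimits. There are natural equivalences
$$X\simeq|F(\mathcal O^{\circ\bullet}[X])|,\qquad \cot X\simeq|\mathcal O^{\circ\bullet}[X]|.$$
A morphism of $\mathcal C$-algebras induces a functor on $\mathcal O$-algebras. This functor preserves colimits and finite limits, and commutes with $F$ and with the adjunction $\cot\dashv\mathrm{triv}$.

**Koszul duality.** Bar and cobar are inverse equivalences between operads and cooperads ([Ch]; [He, Theorem 3.4]). For $Q=B\mathcal O$, the comonad $\cot\circ\,\mathrm{triv}$ is $Q[-]$ ([BCN, §3]). Throughout, we put
$$M=Q(2)\simeq\Sigma\mathcal O(2).$$

**The cocommutative cooperad.** We recall its construction from [BH, §2.2]. Let $\mathcal A$ be the $\infty$-category of nonunital cocommutative coalgebras in $(\mathcal N,\otimes)$. The forgetful functor $\mathcal A\to\mathcal N$ is linear for the right action of $(\mathcal N,\circ)$. So is its right adjoint
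$$\mathrm{cofree}(A)=\prod_{n\ge1}(A^{\otimes n})^{h\Sigma_n}\simeq\bigoplus_{n\geq1}(A^{\otimes n})_{h\Sigma_n}.$$
The resulting comonad is therefore $K\circ-$ for a cooperad $K=\mathbf{Com}^\vee$. The construction works over any $\mathcal C$: it uses only that in each arity the sum is finite and the $\Sigma_n$-objects are induced. By definition, $\mathbb L_{\mathcal C}$ is the cobar construction of $K$.

Let $\kappa_n\colon K(n)\to\mathbf 1$ be the $n$-fold comultiplication of $K=\mathrm{cofree}(I)$, followed by projection to the summand $K(1)^{\otimes n}$ indexed by the identity permutation. By the formula for $\mathrm{cofree}$, it is an equivalence.

**Lemma 2.1.** *The cooperad $K$ is factorizing. In any factorizing cooperad, every $\delta_p$ is an equivalence.*

*Proof.* Identify $K(2)$ with $\mathbf 1$ using $\kappa_2$. Then $\delta_{m,n}$ is a component of the binary comultiplication of $\mathrm{cofree}(I)$. Coassociativity gives $(\kappa_m\otimes\kappa_n)\delta_{m,n}\simeq\kappa_{m+n}$, which proves the first claim.

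For the second claim, induct on $|T|$. The case $|S|=1$ is counitality. Otherwise write $p=p_1\sqcup p_2$, where $p_i\colon T_i\to S_i$ and both $S_i$ are nonempty. Up to reordering factors, coassociativity says
$$(\delta_{S_1,S_2}\otimes\mathrm{id})\,\delta_p\simeq(\mathrm{id}\otimes\delta_{p_1}\otimes\delta_{p_2})\,\delta_{T_1,T_2}.$$
Every map here other than $\delta_p$ is already known to be an equivalence. ∎

**Lemma 2.2.** *For $N\in\mathcal S_k$, the object $N[\mathbf 1^{\oplus r},\dots,\mathbf 1^{\oplus r}]$ has the sum of $\prod_i\binom r{m_i}$ copies of $N_{m_1,\dots,m_k}$ as a retract. Hence the evaluations $\mathcal S_k\to\mathcal C$ jointly detect equivalences.*

*Proof.* The $\Sigma_m$-set $\{1,\dots,r\}^m$ has $\binom rm$ free orbits, which gives the first claim. Apply it to the cofiber of a map to get the second. ∎

**Lemma 2.3.** *Let $f\colon X\to X'$ be a map of positive $\mathcal O$-algebras in $\mathcal S_k$.*

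1. *If $f$ is an equivalence in all multidegrees $\le(m_1,\dots,m_k)$, so is $\cot f$.*
2. *If $f$ is an equivalence in weights $<w$, then the map of underlying cofibers $\mathrm{cof}(f)\to\mathrm{cof}(\cot f)$ is an equivalence in weight $w$.*

*In particular, $\cot$ is conservative on positive algebras.*

*Proof.* Use $\cot X=|\mathcal O^{\circ\bullet}[X]|$. A Day tensor product in a given multidegree involves only smaller or equal multidegrees of its factors. This gives (1).

The object $\mathcal O^{\circ j}[X]$ is the sum of $X$ and terms with at least two factors $X$. In weight $w$, the latter involve only weights $<w$ of $X$. So in weight $w$ the simplicial object of cofibers is constant, giving (2). Conservativity follows by induction on $w$. ∎

## 3. The failure of bilinearity

We have $\cot(X\wedge Y)=\mathrm{cof}(\cot X\oplus\cot Y\to\cot(X\times Y))$. Since $\mathrm{triv}$ preserves products,
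$$\cot(\mathrm{triv}A\wedge\mathrm{triv}B)\simeq\bigoplus_{m,n\ge1}\big(Q(m+n)\otimes A^{\otimes m}\otimes B^{\otimes n}\big)_{h\Sigma_m\times\Sigma_n}.\tag{3.1}$$
Apply the units $X\to\mathrm{triv}\cot X$ and $Y\to\mathrm{triv}\cot Y$, and then project onto the $(1,1)$ summand. This gives a natural map
$$\theta_{X,Y}\colon\cot(X\wedge Y)\to M\otimes\cot X\otimes\cot Y.$$
Let $\Phi(X,Y)$ be its fiber. The functor $\Phi$ preserves sifted colimits in each variable, vanishes if either variable is zero, and commutes with morphisms of $\mathcal C$-algebras.

Define $d=\Phi(Fx,Fy)\in\mathcal S_2$. Then, naturally in $A$ and $B$,
$$\Phi(FA,FB)\simeq d[A,B].\tag{3.2}$$

**Lemma 3.1.**

1. *We have $\cot(Fx\wedge Fy)\simeq(M\otimes x\otimes y)\oplus d$. Moreover $d_{m,n}\simeq d_{n,m}$, and $d_{m,n}=0$ unless $m,n\ge1$ and $m+n\geq3$.*
2. *In bidegree $(m,n)$ with $m,n\geq1$, the map $\theta_{\mathrm{triv}\,x,\mathrm{triv}\,y}$ is $\delta_{m,n}$.*

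*Proof.* (1) Setting $x$ or $y$ equal to zero gives $d_{0,n}=d_{m,0}=0$. The maps $Fx\to\mathrm{triv}\,x$ and $Fy\to\mathrm{triv}\,y$ are equivalences in bidegrees $\le(1,1)$, and so is their product. By Lemma 2.3(1), $\theta_{Fx,Fy}$ is an equivalence in bidegree $(1,1)$. Its target is concentrated in that bidegree, which gives the decomposition. The symmetry of $d$ now follows from that of $\wedge$.

(2) By naturality, the product of the two units factors as
$$\mathrm{triv}(x\oplus y)\to\mathrm{triv}\,Q[x\oplus y]\to\mathrm{triv}(Q[x]\oplus Q[y]).$$
So $\theta$ is induced by the comultiplication followed by two projections:
$$Q[x\oplus y]\to Q[Q[x\oplus y]]\to Q[Q[x]\oplus Q[y]]\to M\otimes Q[x]\otimes Q[y].$$
On a pair of nonempty sets $(S,T)$, the second term is a sum over partitions of $S\sqcup T$. The projections select the partition $\{S,T\}$. ∎

By part (1) and Lemma 2.3(2), the positive algebra $Fx\wedge Fy$ vanishes in weight $1$.

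**Lemma 3.2.** *Suppose $d$ vanishes in weights $<w$. Let $X\to X'$ and $Y\to Y'$ be maps of positive algebras in $\mathcal S_k$ that are equivalences in weight $1$. Then $\Phi(X,Y)\to\Phi(X',Y')$ is an equivalence in weight $w$.*

*Proof.* For positive $A,B$, the weight $w$ part of $d[A,B]$ involves only the $d_{m,n}$ with $m+n=w$ and the weight $1$ parts of $A$ and $B$. The maps $\mathcal O^{\circ j}[X]\to\mathcal O^{\circ j}[X']$ are equivalences in weight $1$, and likewise for $Y$. By (3.2), the claim holds in each degree of the free simplicial resolutions. Now take realizations. ∎

**Proposition 3.3.** *The following are equivalent:*

* *(a) $d=0$;*
* *(b) $\theta$ is an equivalence for all pairs of $\mathcal O$-algebras in every $\mathcal C$-algebra;*
* *(c) $Q$ is factorizing.*

*They imply $FA\wedge FB\simeq F(M\otimes A\otimes B)$.*

*Proof.* (a)⇒(b) follows from (3.2) and free resolutions. (b)⇒(c) is Lemma 3.1(2).

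Assume (c), so that $\Phi(\mathrm{triv}\,x,\mathrm{triv}\,y)=0$. Suppose $d$ vanishes in weights $<w$. Apply Lemma 3.2 to $Fx\to\mathrm{triv}\,x$ and $Fy\to\mathrm{triv}\,y$. It shows that $d$ vanishes in weight $w$. Thus (a) follows by induction.

Finally, by Lemma 2.3(2), the weight $2$ part of $Fx\wedge Fy$ maps by an equivalence to $\cot(Fx\wedge Fy)=M\otimes x\otimes y$. Its inclusion induces a map $F(M\otimes x\otimes y)\to Fx\wedge Fy$ which is an equivalence on $\cot$, hence an equivalence. Evaluate at $(A,B)$. ∎

**Proposition 3.4.** *If $\mathrm{Alg}_{\mathcal O}(\mathcal C)$ satisfies (D1) or (D2), then $d=0$.*

*Proof.* Put $X=Fx$, $Y=Fy$, $Z=Fz$ in $\mathcal S_3$. By Lemma 2.2, the comparison map in the assumed condition is an equivalence for these three algebras.

Assume (D2). Apply $\cot$ to the equivalence
$$(X\wedge Z)\sqcup(Y\wedge Z)\to F(x\oplus y)\wedge Z.$$
In tridegree $(1,m-1,n)$ with $m\geq2$, the source gives $0$ and the target gives $d_{m,n}$. By Lemma 3.1(1), $d=0$.

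Assume (D1). Any functor $G\colon\mathrm{Alg}_{\mathcal O}(\mathcal S_3)\to\mathcal S_3$ with $G(0)=0$ has a comparison map
$$\alpha_G\colon\mathrm{cof}\big(GX\oplus GY\to G(X\times Y)\big)\to G(X\wedge Y),$$
and this construction is exact in $G$. The map is an equivalence for $G=\cot(-\wedge Z)$ by assumption. It is an equivalence for $G=M\otimes\cot(-)\otimes\cot Z$ because this functor preserves colimits. It is therefore an equivalence for $G=\Phi(-,Z)$.

Suppose $d$ vanishes in weights $<w$. Apply Lemma 3.2 to $0\to X\wedge Y$ and to $F(x\oplus y)\to X\times Y$. In weight $w$, it shows that $\Phi(X\wedge Y,Z)$ vanishes and that $\Phi(X\times Y,Z)$ agrees with $d[x\oplus y,z]$. Therefore
$$d[x,z]\oplus d[y,z]\simeq d[x\oplus y,z]\quad\text{in weight }w.$$
Tridegree $(1,m-1,n)$ gives $d_{m,n}=0$ whenever $m+n=w$ and $m\ge2$. By Lemma 3.1(1), $d$ vanishes in weight $w$. Induction finishes the proof. ∎

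## 4. Descent

**Lemma 4.1.** *If $d=0$, then $-\times Z$ preserves weakly contractible colimits in $\mathrm{Alg}_{\mathcal O}(\mathcal D)$, for every $\mathcal C$-algebra $\mathcal D$ and every $Z$.*

*Proof.* Proposition 3.3 gives a cofiber sequence of functors
$$\cot(-)\oplus\cot Z\to\cot(-\times Z)\to M\otimes\cot(-)\otimes\cot Z.$$
The outer functors preserve pushouts, so the middle one does too. Thus the map
$$(X\times Z)\sqcup_Z(Y\times Z)\to(X\sqcup Y)\times Z$$
is an equivalence on $\cot$. By Lemma 2.3 it is an equivalence for $(Fx,Fy,Fz)$ in $\mathcal S_3$. By evaluation it is an equivalence for all free algebras, and by free resolutions for all algebras.

So the functor $-\times Z\colon\mathrm{Alg}_{\mathcal O}(\mathcal D)\to\mathrm{Alg}_{\mathcal O}(\mathcal D)_{Z/}$ preserves finite coproducts. It also preserves sifted colimits, hence all colimits. Finally, the forgetful functor from an undercategory preserves weakly contractible colimits. ∎

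The next proof degenerates an arbitrary fibration to a product. The device of adding a filtration to an algebra is familiar from [GR].

**Proposition 4.2.** *If $d=0$, then $\mathrm{Alg}_{\mathcal O}(\mathcal C)$ satisfies (D5).*

*Proof.* Let $J$ be weakly contractible and let $X=\operatorname{colim}_JX_j$. The limit of the slice categories over the $X_j$ is the category of cartesian transformations $Y_\bullet\to X_\bullet$. Pullback from the slice over $X$ is right adjoint to taking colimits.

Since $\mathcal C$ is stable, a square of algebras is cartesian exactly when it induces an equivalence on fibers. In particular, the right adjoint is conservative. It remains to show that the unit is an equivalence, which amounts to the following statement.

$(*)$ *For a cartesian transformation $Y_\bullet\to X_\bullet$ with fibers $Z_j$, each map $Z_j\to\mathrm{fib}(\operatorname{colim}Y_\bullet\to\operatorname{colim}X_\bullet)$ is an equivalence.*

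The diagram $Z_\bullet$ inverts all morphisms and $J$ is weakly contractible. So $Z_\bullet$ is constant, with value $Z$ say.

Let $\mathrm{Fil}=\mathrm{Fun}((\mathbb N,\le),\mathcal C)$ and $\mathrm{Gr}=\prod_{\mathbb N}\mathcal C$, with Day convolution for addition. There are standard morphisms of $\mathcal C$-algebras
$$c\colon\mathcal C\to\mathrm{Fil},\qquad\operatorname{colim}_{\mathbb N}\colon\mathrm{Fil}\to\mathcal C,\qquad\mathrm{gr}\colon\mathrm{Fil}\to\mathrm{Gr}.$$
Here $c$ is the constant diagram functor, and $\mathrm{gr}(A)_n=\mathrm{cof}(A_{n-1}\to A_n)$ with $A_{-1}=0$. The functor $\mathrm{gr}$ is conservative.

The filtered objects vanishing below degree $k$ are stable under the action of $\mathcal N$. Their inclusion has a right adjoint $\tau_k$, which replaces the terms below degree $k$ by zero. As the right adjoint of an $\mathcal N$-linear functor, $\tau_k$ lifts to $\mathcal O$-algebras [HA, §7.3.2]. Define diagrams of filtered algebras
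$$\widetilde X_j=\tau_2cX_j,\qquad\widetilde Y_j=\tau_1cY_j\times_{\tau_1cX_j}\tau_2cX_j.$$
The functor $\operatorname{colim}_{\mathbb N}$ sends $\widetilde Y_\bullet\to\widetilde X_\bullet$ to $Y_\bullet\to X_\bullet$. Both $\operatorname{colim}_{\mathbb N}$ and $\mathrm{gr}$ preserve colimits and fibers of algebras. So it suffices to prove $(*)$ for $\mathrm{gr}\,\widetilde Y_\bullet\to\mathrm{gr}\,\widetilde X_\bullet$.

The algebra $\mathrm{gr}\,\tau_kcX_j$ is concentrated in degree $k$. The mapping space from a graded algebra concentrated in degree $2$ to one concentrated in degree $1$ is contractible, because the free resolution of the source lies in degrees $\geq2$. Spaces of natural transformations are limits of mapping spaces. Hence $\mathrm{gr}\,\tau_2cX_\bullet\to\mathrm{gr}\,\tau_1cX_\bullet$ is null as a map of diagrams of algebras.

It follows that
$$\mathrm{gr}\,\widetilde Y_\bullet\simeq(\mathrm{gr}\,\tau_1cZ)\times\mathrm{gr}\,\widetilde X_\bullet$$
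over $\mathrm{gr}\,\widetilde X_\bullet$. For this diagram, $(*)$ follows from Lemma 4.1. ∎

**Proof of Theorem C(1).** The implications (D5)⇒(D4)⇒(D3) are formal. Under (D3), the functor $-\wedge Z$ preserves pushouts and the zero object, hence finite colimits. This gives (D1) and (D2). Either of these implies $d=0$ by Proposition 3.4, and $d=0$ implies (D5) by Proposition 4.2. By Proposition 3.3, $d=0$ exactly when $Q$ is factorizing. ∎

## 5. Coherence is automatic

We use Lurie's theorem on quasi-units [HA, Theorem 5.4.4.5 and Corollary 5.4.4.7] in the following form. If multiplication by some point of a nonunital $\mathbb E_\infty$-space is homotopic to the identity, then the structure extends to a unital one.

**Theorem 5.1.** *Let $Q$ be a factorizing cooperad in $\mathcal C$ with $Q(2)\simeq\mathbf 1$ nonequivariantly. Then $Q\simeq K$ as cooperads.*

*Proof.* By induction using $\delta_{n-1,1}$, we have $Q(n)\simeq\mathbf 1$ nonequivariantly for all $n\ge1$.

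*Step 1: operations on the right comodule $Q$.* Let $\mathcal R$ be the $\infty$-category of right $Q$-comodules in $\mathcal S$. The functor $-\circ Q$ is a comonad in the $(\infty,2)$-category of symmetric monoidal $\infty$-categories and strong monoidal functors. Eilenberg–Moore objects are weighted limits [RV], and these are computed on underlying categories. So $\mathcal R$ is symmetric monoidal, as are its forgetful and cofree functors.

For a nonempty finite set $S$, the comodule $Q^{\otimes S}$ is therefore cofree on $I^{\otimes S}$. The latter sequence is concentrated in arity $|S|$, where it is coinduced from $\mathbf 1$. Hence
$$\mathrm{Map}_{\mathcal R}(Q,Q^{\otimes S})\simeq\mathrm{Map}_{\mathcal S}(Q,I^{\otimes S})\simeq\mathrm{Map}_{\mathcal C}(Q(S),\mathbf 1).$$
Write $f\mapsto\bar f$ for this equivalence.

One recovers $f$ as the composite $Q\to Q\circ Q\to I^{\otimes S}\circ Q$. So the component of $f$ at a surjection $p\colon T\to S$ is $(\bar f\otimes\mathrm{id})\delta_p$. Given maps $g_s\colon Q\to Q^{\otimes p^{-1}s}$, the composite $h=(\bigotimes_sg_s)f$ thus satisfies
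$$\bar h\simeq\Big(\bar f\otimes\bigotimes_s\bar g_s\Big)\delta_p,\tag{5.1}$$
naturally in $f$ and the $g_s$.

Call $f$ *good* if $\bar f$ is an equivalence. Good operations exist in every positive arity and are closed under permutations. They are closed under composition by (5.1) and Lemma 2.1. By the component formula, the good unary operations are exactly the automorphisms of $Q$.

*Step 2: a coherent choice of good operations.* Let $\mathrm{Surj}_*\subset\mathrm{Fin}_*$ be the nonunital commutative $\infty$-operad. The objects equivalent to $Q$, together with the good operations, define a suboperad
$$\mathcal G^\otimes\subset(\mathcal R^{\mathrm{op}})^\otimes\times_{\mathrm{Fin}_*}\mathrm{Surj}_*.$$

Fix good operations $g_s$. By (5.1), the map $\bar f\mapsto\bar h$ is precomposition with an equivalence $Q(T)\to Q(S)$. It is therefore an equivalence from the space of good $S$-ary operations to the space of good $T$-ary operations. This says that every morphism of $\mathcal G^\otimes$ is cocartesian over $\mathrm{Surj}_*$. Lifts exist because good operations exist in every positive arity.

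Thus $\mathcal G^\otimes\to\mathrm{Surj}_*$ is a left fibration. It defines a nonunital $\mathbb E_\infty$-structure on the connected space $\mathcal G=B\mathrm{Aut}_{\mathcal R}(Q)$.

Let $\ell\colon\mathcal G\to\mathcal G$ be multiplication by the point $Q$, and choose a good binary operation $f$. There are two maps from $\mathrm{Aut}_{\mathcal R}(Q)\simeq\mathrm{Aut}(\mathbf 1)$ to the space of good binary operations: compose with $f$ at its first input, or at its output. By (5.1), each is the action of $\mathrm{Aut}(\mathbf 1)$ on the equivalence $\bar f\colon Q(2)\to\mathbf 1$, so each is an equivalence. The map induced by $\ell$ on loop spaces is the first followed by the inverse of the second. Hence $\ell$ is an equivalence.

Since $\mathcal G$ is connected, associativity gives $\ell\circ\ell\simeq\ell$. Therefore $\ell\simeq\mathrm{id}$. By Lurie's theorem, $\mathcal G$ underlies a unital symmetric monoidal $\infty$-groupoid. Its unit object is a commutative algebra, and so gives a section of $\mathcal G^\otimes\to\mathrm{Surj}_*$.

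We have thus made $Q$ a nonunital cocommutative coalgebra in $\mathcal R$ whose comultiplications $\Delta_n\colon Q\to Q^{\otimes n}$ are all good.

*Step 3: the map of cooperads.* Taking nonunital cocommutative coalgebras is a corepresentable $2$-functor on symmetric monoidal $\infty$-categories. It is corepresented by the opposite of the monoidal envelope of $\mathrm{Surj}_*$. It therefore preserves Eilenberg–Moore objects. So Step 2 gives a right $Q$-comodule in $\mathcal A$ lifting the right comodule $Q$ in $\mathcal N$.

The adjunction between $\mathcal A$ and $\mathcal N$ is right $\mathcal N$-linear, with comonad $K\circ-$. Passing to right $Q$-comodules, we obtain a left $K$-comodule structure on the right comodule $Q$.

For $A\in\mathcal N$ we have $\mathrm{Map}_{\mathcal R}(Q,A\circ Q)\simeq\mathrm{Map}_{\mathcal N}(Q,A)$. Thus the cooperad $Q$, with its canonical left coaction, is the coendomorphism object of this right comodule. By its universal property (dual to [HA, §4.7.1]), the left $K$-coaction is classified by a map of cooperads $\varphi\colon Q\to K$.

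The underlying map of $\varphi$ is $Q\to K\circ Q\to K\circ I$. This is the map of cocommutative coalgebras $Q\to\mathrm{cofree}(I)$ adjoint to the counit $Q\to I$. Consequently $\kappa_n\varphi_n\simeq\overline{\Delta_n}$. Both $\kappa_n$ and $\overline{\Delta_n}$ are equivalences, so $\varphi$ is an equivalence. ∎

**Proof of Theorem C(2).** The operad $\mathbb L_{\mathcal C}$ is distributive by Lemma 2.1 and Theorem C(1). Its twists have equivalent categories of algebras, so they are distributive too.

Conversely, let $\mathcal O$ be distributive with $M=\Sigma\mathcal O(2)$ invertible. Then $\mathcal O'=\mathcal O^{M^{-1}}$ is distributive and $B\mathcal O'(2)\simeq\mathbf 1$. By Theorem 5.1, $B\mathcal O'\simeq K$. Hence $\mathcal O'\simeq\mathbb L_{\mathcal C}$ and $\mathcal O\simeq\mathbb L_{\mathcal C}^M$. ∎

## 6. Finiteness forces invertibility

**Theorem 6.1.** *Let $P$ be an ordinary reduced operad in $\mathbb Z$-graded vector spaces over a field $k$, all of whose composition maps are isomorphisms. If $V=P(2)$ has finite total dimension, then $\dim V\le1$.*

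Step 2 below is the Baaj–Skandalis construction of a Hopf algebra from a solution of the pentagon equation [BS], in the algebraic form of Davydov [Da] and Militaru [Mi]. We include the argument.

*Proof.* Assume $V\neq0$. All tensor products follow the Koszul sign rule.

*Step 1: the pentagon equation.* Each bracketing of a word with $n$ letters gives an isomorphism $V^{\otimes(n-1)}\to P(n)$, in which the $i$th factor labels the operation in the $i$th gap between letters. Let $\lambda$ and $\rho$ be the isomorphisms for $(ab)c$ and $a(bc)$, and put $W=\lambda^{-1}\rho$. Comparing the two paths
$$((ab)c)d,\ \ (a(bc))d,\ \ a((bc)d),\ \ a(b(cd))\qquad\text{and}\qquad((ab)c)d,\ \ (ab)(cd),\ \ a(b(cd))$$
gives
$$W_{12}W_{13}W_{23}=W_{23}W_{12}.$$
We use this equation in two forms:
$$W_{12}W_{13}=W_{23}W_{12}W_{23}^{-1},\qquad W_{13}W_{23}=W_{12}^{-1}W_{23}W_{12}.\tag{6.1}$$

*Step 2: a Hopf algebra.* Write $W=\sum a_i\otimes b_i$, where $(a_i)$ and $(b_i)$ are linearly independent homogeneous families in $\mathrm{End}(V)$. Let $A$ and $B$ be their spans.

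The first equation of (6.1) shows that $\sum\pm a_ia_j\otimes b_i\otimes b_j$ has its first tensor factor in $A$. So $AA\subset A$. The second equation likewise gives $BB\subset B$. Since $W$ is invertible, the Cayley–Hamilton theorem shows that $1$ and $W^{-1}$ lie in $A\otimes B$. In particular, $A$ and $B$ are unital subalgebras.

The element $W$ identifies $A$ with the dual of $B$. So $A$ is a coalgebra, with structure maps determined by
$$(\Delta\otimes\mathrm{id})W=W_{13}W_{23},\qquad(\varepsilon\otimes\mathrm{id})W=1.$$
The second equation of (6.1) gives $\Delta(a)=W^{-1}(1\otimes a)W$, so $\Delta$ is an algebra map. Applying $\varepsilon$ to the first factor of the first equation gives $\varepsilon(a_ia_j)=\varepsilon(a_i)\varepsilon(a_j)$. As $\varepsilon\ne0$, it is an algebra map as well.

Finally, $f\mapsto(f\otimes\mathrm{id})W$ identifies the convolution algebra of degree-zero maps $A\to A$ with $(A\otimes B)_0$. It sends $\mathrm{id}_A$ to the invertible element $W$. So $A$ has an antipode and is a finite-dimensional graded Hopf algebra.

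*Step 3: a fixed vector.* There is a nonzero homogeneous $\Lambda\in A$ with $a\Lambda=\varepsilon(a)\Lambda$ for all $a\in A$. For ordinary finite-dimensional Hopf algebras, the existence of such a left integral is the Larson–Sweedler theorem [LS]. It applies directly in characteristic $2$. Otherwise apply it to the ordinary Hopf algebra $A\rtimes k[\mathbb Z/2]=A\oplus Ag$, where $g$ acts by parity, and take a nonzero coefficient of the integral. In both cases, homogeneous components of an integral are again integrals.

Choose a nonzero homogeneous $e\in\Lambda V$. Then $ae=\varepsilon(a)e$ for all $a\in A$. Hence $W(e\otimes v)=e\otimes v$ for all $v\in V$.

*Step 4: symmetry.* Let $a,b,c$ now be labels for inputs, let $v\in V$ be homogeneous, and write $\doteq$ for equality up to sign in $P(3)$. Step 3 says
$$v(e(a,b),c)\doteq e(a,v(b,c)).\tag{6.2}$$
Apply this to the opposite operation $v^{\mathrm{op}}$ and interchange $b$ and $c$:
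$$v(b,e(a,c))\doteq e(a,v(b,c)).\tag{6.3}$$
Taking $v=e$ gives
$$e(e(a,b),c)\doteq e(a,e(b,c))\doteq e(b,e(a,c))\doteq e(e(b,a),c).$$
Since $\circ_1$ is injective, $e^{\mathrm{op}}=\pm e$. For general $v$, we now obtain
$$v(e(a,b),c)\doteq v(b,e(a,c))\doteq v(b,e(c,a))\doteq e(c,v(b,a))\doteq e(v(b,a),c).$$
By injectivity of $\circ_1$ again, $v\otimes e=\pm\,e\otimes v^{\mathrm{op}}$. Thus $v\in ke$. ∎

**Proof of Theorem C(3).** Let $k$ be a residue field of $\pi_0R$. The functor $\pi_*(k\otimes_R-)$ is additive and symmetric monoidal. Apply it to $Q$ and invert the decomposition maps, using Lemma 2.1. The result is an operad as in Theorem 6.1. So $\pi_*(k\otimes_RM)$ has dimension $0$ or $1$.

The Euler characteristic of a perfect module is locally constant. This dimension is therefore independent of $k$. By Nakayama's lemma applied to the lowest homotopy group, a perfect module that vanishes over every residue field is zero.

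If the dimension is $0$, then $M=0$. Since $Q$ is factorizing, $Q(n)=0$ for all $n\geq2$, and $\mathcal O$ is trivial.

If the dimension is $1$, the cofiber of $M\otimes M^\vee\to R$ vanishes over every residue field. So $M$ is invertible, and Theorem C(2) applies. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.** Apply Theorem C with $R=\mathbb S$. The invertible spectra are the spheres, and the trivial cooperad is factorizing. ∎

**Proof of Theorem B.** Theorem C gives (1)⇔(5). Lemma 2.1 and Proposition 3.3 give (1)⇒(2). Applying $\cot$ gives (2)⇒(3).

*The cubic bound, and (3)⇒(5).* Suppose that $\cot(F_r\wedge F_r)$ is finite with $o(r^3)$ cells along some sequence $r\to\infty$. By Lemmas 3.1 and 2.2, it has $M$ as a retract, and also the sum of $\binom rm\binom rn$ copies of $d_{m,n}$. So $M$ and all the $d_{m,n}$ are finite spectra.

If some $d_{m,n}$ were nonzero, it would have nonzero mod $p$ homology for some prime $p$. The number of cells would then be at least $\binom rm\binom rn$. This is impossible because $m+n\ge3$. Hence $d=0$, and $\mathcal O$ is distributive. By Theorem A it is trivial or a suspension of $\mathbb L$, which proves the cubic bound.

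Under (3) this argument applies, and it also gives $M^{\oplus r^2}\simeq\mathbb S^{\oplus r^2}$ for some $r\geq1$. So the finite spectrum $M$ has the integral homology of $\mathbb S$. Thus $M\simeq\mathbb S$, which proves (5).

*Preparation for (4).* Let $\Gamma$ be the right adjoint of $U$, so that $U\Gamma=Q[-]$. Then $U(\Gamma A\wedge\Gamma B)$ is the right side of (3.1). The units $X\to\Gamma UX$ and $Y\to\Gamma UY$, followed by projection, define
$$\theta'_{X,Y}\colon U(X\wedge Y)\to M\otimes UX\otimes UY.$$
On cofree coalgebras, this is the evaluation of the composite computed in Lemma 3.1(2). By Lemma 2.2, $\theta'$ is an equivalence on all pairs of cofree coalgebras if and only if $Q$ is factorizing.

*(1)⇒(4).* The two projections and $\theta'$ give a natural map
$$U(X\times Y)\to UX\oplus UY\oplus(M\otimes UX\otimes UY).\tag{7.1}$$
It is an equivalence exactly when $\theta'_{X,Y}$ is, and so in particular for cofree coalgebras.

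Let $X^\bullet$ and $Y^\bullet$ be the canonical $U$-split cofree resolutions. By (7.1), the cosimplicial object $X^\bullet\times Y^\bullet$ is also $U$-split. The comonadic functor $U$ therefore preserves its totalization $X\times Y$. Totalizing shows that (7.1) is an equivalence for $X,Y$. Since $M\simeq\mathbb S$, this proves (4).

*(4)⇒(5).* Let $G$ be the comparison functor from $\mathcal O$-algebras to coalgebras. It satisfies $UG=\cot$ and $G\,\mathrm{triv}=\Gamma$, and it preserves colimits. Under the equivalence in (4), the map $\theta'_{GFA,GFB}$ becomes
$$A\otimes B\xrightarrow{\eta_A\otimes\eta_B}Q[A]\otimes Q[B]\simeq U(\Gamma A\wedge\Gamma B)\to M\otimes A\otimes B,$$
where $\eta$ is a natural section of the counit $Q[A]\to A$.

Apply the linearization $H\mapsto\operatorname{colim}_j\Sigma^{-j}H\Sigma^j$ in each variable. It preserves sums, fixes exact functors, and kills the homogeneous functors $(N\otimes A^{\otimes m})_{h\Sigma_m}$ with $m\geq2$. So both arrows become equivalences. The source and target are already exact in each variable, so the composite is itself an equivalence. In particular, $M\simeq\mathbb S$.

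By (4), both sides of $\theta'$ preserve colimits in each variable. Every $\Gamma A=G\,\mathrm{triv}A$ is a realization of coalgebras of the form $GFA'$. So $\theta'$ is an equivalence on cofree coalgebras, and $Q$ is factorizing. Theorem C(1) now gives (5). ∎

## 8. Sharpness

Consider positive symmetric sequences of spectra whose arity $1$ term is identified with $\mathbb S$ and whose higher terms are discrete and rational. They form a monoidal $1$-category, which rational homology identifies with the classical category of reduced symmetric sequences over $\mathbb Q$. So every classical reduced operad or cooperad over $\mathbb Q$ defines one in spectra.

**Example 8.1 (finiteness is needed in Theorem A).** Let $P(T)$ be the set of strictly positive rational probability distributions on a finite set $T$. For a surjection $p\colon T\to S$, taking the marginal and conditional distributions gives a bijection
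$$P(T)\to P(S)\times\prod_{s\in S}P(p^{-1}s).$$
These bijections are equivariant, counital and coassociative. They are a discrete version of the simplex operad of Arone and Kankaanrinta [AK].

The vector spaces with bases $P(T)$ therefore form a factorizing cooperad. Its cobar construction $\mathcal O$ satisfies (D1)–(D5). But $\mathcal O(2)$ has infinite-dimensional rational homology, so $\mathcal O$ is neither trivial nor a twist of $\mathbb L$, even rationally.

**Example 8.2 (finitely many ranks do not suffice in Theorem B).** Fix $r_0\ge1$ and $N>r_0^2+2r_0$. Let $\mathcal O'$ be the operad whose only term above arity $1$ is the rational sign representation in arity $N$. Put $\mathcal O=\mathbb L\times_I\mathcal O'$, with projection $\pi\colon\mathcal O\to\mathbb L$.

The spectrum $\mathcal O(N)$ is not finite, so $\mathcal O\not\simeq\mathbb L$. On the other hand, $\Lambda^N\mathbb Q^s=0$ for $s<N$. So $\pi$ induces an equivalence on the free algebras on $\mathbb S^{\oplus s}$ for $s<N$.

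Let $A=\mathbb S^{\oplus r}$ with $r\le r_0$. The commutator cofiber sequence of [BH] states that
$$F_{\mathbb L}(\Sigma^{-1}A\otimes A)\to F_{\mathbb L}(A\oplus A)\to F_{\mathbb L}A\times F_{\mathbb L}A$$
is a cofiber sequence, where the first map is given by the bracket. Lift that map to a map of $\mathcal O$-algebras $F(\Sigma^{-1}A\otimes A)\to F(A\oplus A)$, and let $T$ be its cofiber. Write $\pi_!\dashv\pi^*$ for extension and restriction along $\pi$. Then $\pi^*\pi_!T\simeq FA\times FA$ under $F(A\oplus A)$.

Filter $T$ by placing $A\oplus A$ in filtration $0$ and the attached cells in filtration $1$. The associated graded algebra is free on $A\oplus A\oplus(A\otimes A)$, which has rank $2r+r^2<N$. So the unit $T\to\pi^*\pi_!T$ is an equivalence on associated gradeds, and hence an equivalence. Therefore
$$F_r\wedge F_r\simeq\mathrm{cof}\big(F(A\oplus A)\to T\big)\simeq F_{r^2}\qquad\text{for all }r\le r_0.$$
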